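# A residue proof of the Chen–Chern–Yoshida determinant evaluations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chern and Yoshida interpreted two families of binomial determinants as weighted counts of domino tilings. They also proved two product formulas conjectured by Koutschan, Krattenthaler and Schlosser, using gigabytes of computer-generated certificates. We give a short proof that can be checked by hand. An explicit rational function supplies the row operations that make each matrix triangular, and each pivot is a quotient of beta integrals. We also give short proofs of the tiling interpretations.

## 1. Introduction

Koutschan, Krattenthaler and Schlosser [KKS] studied the determinants

$$
B^{(m,l)}_{a,b,c,d}(n)=\det_{0\le i,j<n}\left(l^{j+b}\binom{mi+j+c}{mi+a}+\binom{mi-j+d}{mi+a}\right),
$$

where $\binom{y}{x}=y(y-1)\cdots(y-x+1)/x!$ for integers $x\ge0$. The main results of Chen, Chern and Yoshida [CCY] are the following.

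**Theorem 1** ([CCY, Theorem 1.4]). *For all $n\ge1$,*

$$
\tfrac12B^{(4,2)}_{3,0,3,3}(n)=\prod_{i=1}^n\frac{\Gamma(6i-1)\,\Gamma(\frac{i+3}4)}{\Gamma(5i)\,\Gamma(\frac{5i-1}4)},\tag{1}
$$

$$
B^{(4,2)}_{2,1,2,0}(n)=\frac{n!}{(2n)!}\prod_{i=1}^n\frac{\Gamma(6i-1)\,\Gamma(\frac{i+2}4)}{\Gamma(5i-1)\,\Gamma(\frac{5i-2}4)}.\tag{2}
$$

**Theorem 2** ([CCY, Theorems 1.1 and 1.2]). *Let $m,n\ge1$ and $a\ge0$, and put $\lambda_j=(m-1)(n-j)+a$ for $1\le j\le n$. Use the weights $(w_1,w_2,w_3)=(1,l-1,1)$.*

- *The domino tilings of type 1 and the path families of type 1 marked by $\lambda$ both have total weight $\frac12B^{(m,l)}_{a,0,a,a}(n)$.*
- *Those of type 2 both have total weight $B^{(m,l)}_{a+1,1,a+1,a-1}(n)$.*

The tilings and paths are defined in Section 5. By Theorem 2, the products (1) and (2) count domino tilings.

**Previous work.** Formulas (1) and (2) were conjectured in [KKS, Conjecture 23]. The only earlier proof we know is the one in [CCY], which uses Zeilberger's holonomic Ansatz [Z]. Recurrences for the cofactors are guessed and then verified by creative telescoping. The verification uses twelve certificates of between 1 and 5.5 gigabytes each [CCY, Table 2].

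The prototype of these formulas is Di Francesco's formula for Aztec triangles [DF], which has $m=l=2$. It was proved with computer assistance in [KKS] and [CHK], and combinatorially by Byun and Ciucu [BC]. The paper [BC] does not treat (1) or (2).

**What is new.** Sections 2–4 prove Theorem 1 using only row and column operations, the residue theorem and Euler's beta integral. The new step is the explicit triangularization in Proposition 4. Section 5 proves Theorem 2. It uses the bijection of Corteel, Huang and Krattenthaler, as [CCY] does, but needs no bivariate generating functions or root-of-unity dissections.

Section 6 is not needed for either theorem. It shows that Proposition 4 also yields Di Francesco's formula and three more evaluations with $(m,l)=(4,2)$.

## 2. The matrices as arrays of coefficients

Write $[u^x]g$ for the coefficient of $u^x$ in the expansion of $g$ at $0$. Put

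$$
t=1-u,\qquad \phi=\frac{u(u+l-1)}{1-u}=t+\frac lt-l-1,\qquad T_j=t^j+\Big(\frac lt\Big)^j.
$$

**Lemma 3.** *For $m\ge1$ and $a\ge0$,*

$$
\tfrac12B^{(m,l)}_{a,0,a,a}(n)=\det_{0\le i,j<n}\Big([u^{mi+a}]\,\frac{\phi^j}{t}\Big),\qquad
B^{(m,l)}_{a+1,1,a+1,a-1}(n)=\det_{0\le i,j<n}\big([u^{mi+a+1}]\,\phi^{j+1}\big).
$$

*Proof.* We have $\binom{x+y}{x}=[u^x]t^{-y-1}$ for all integers $x\ge0$ and $y$. So the $(i,j)$ entry of $B^{(m,l)}_{a,b,c,d}$ is

$$
[u^{mi+a}]\big(l^{j+b}\,t^{a-c-1-j}+t^{a-d-1+j}\big).\tag{3}
$$

In our two cases the entries are $[u^{mi+a}]\,T_j/t$ and $[u^{mi+a+1}]\,T_{j+1}$.

Now $T_0=2$, $T_1=\phi+l+1$ and $T_{j+1}=T_1T_j-lT_{j-1}$. Hence $T_j$ is a monic polynomial of degree $j$ in $\phi$ for $j\ge1$, and column operations give both formulas. In the second one, the constant terms of these polynomials contribute nothing because $mi+a+1>0$. ∎

The same structure of the entries is used in the second proof of [KKS, Theorem 3].

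## 3. An explicit triangularization

In this section and the next, $l=2$. The involution

$$
\sigma u=\frac{u+1}{u-1}
$$

exchanges $0$ with $-1$ and $1$ with $\infty$. It maps the interval $[-1,0]$ to itself, reversing its orientation. It sends $t$ to $2/t$, so it fixes $\phi$.

Introduce a second variable $v$, and put

$$
X=u+v,\qquad Y=uv-1,\qquad Z=uv+1,\qquad \mu=\frac{2}{(u-1)(v-1)}.
$$

A subscript $u$ or $v$ means that both variables are set equal to that letter. Thus $X_u=2u$, $Y_u=u^2-1$ and $Z_u=u^2+1$. Note that $\sigma'(u)\sigma'(v)=\mu_u\mu_v=\mu^2$. The substitution $(u,v)\mapsto(\sigma u,\sigma v)$ acts by

$$
X\mapsto\mu Y,\quad Y\mapsto\mu X,\quad Z\mapsto\mu Z,\quad u-v\mapsto-\mu(u-v),\quad t\mapsto\mu_u t.\tag{4}
$$

So it multiplies $f(u)=u(1-u^4)=-\frac12X_uY_uZ_u$ by $\mu_u^3$, and it fixes

$$
\kappa(u,v)=-\frac{f(u)f(v)}{(u-v)^6}.
$$

**Proposition 4.** *Let $N\ge2$ and $e\ge0$ be integers, and let $k(u,v)$ be a polynomial of degree at most $N-2$ in $v$. Let $g_j$ be Laurent polynomials in $1-u$, defined for all $j\ge0$ and possibly for some negative $j$. Suppose that there are polynomials $p,p_1,p_2,\dots$ and $q$ such that, for each $j$:*

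1. $g_j(\sigma u)\,k(\sigma u,\sigma v)=(-1)^{N+1}\mu^{N-2}\,g_j(u)\,k(u,v)$;
2. $k(u,-us)=u^{N-e-2}\big(p(s)+u^4p_1(s)+u^8p_2(s)+\cdots\big)$;
3. $g_j(u)\,k(u,-s)=(-u)^ju^{N-1}\big(q(s)+O(1/u)\big)$ *as $u\to\infty$, uniformly for $0\le s\le1$.*

*For $r\ge0$ put*

$$
\alpha_r=\int_0^\infty\frac{s^r\,p(s)}{(1+s)^{6r+N}}\,ds,\qquad
\beta_r=\int_0^1s^r(1-s^4)^r\,q(s)\,ds.
$$

*Then there are numbers $c_{r,i}$, independent of $j$, with $c_{r,r}=\alpha_r$ and*

$$
\sum_{-e/4\le i\le r}c_{r,i}\,[u^{4i+e}]g_j=
\begin{cases}0,&j<r,\\ \beta_r,&j=r.\end{cases}\tag{5}
$$

*In particular, if $e\le3$ and no $\alpha_r$ vanishes, then*

$$
\det_{0\le i,j<n}\big([u^{4i+e}]g_j\big)=\prod_{r=0}^{n-1}\frac{\beta_r}{\alpha_r}.\tag{6}
$$

*Proof.* Fix $r$ and define

$$
K(u,v)=\frac{k(u,v)\,\kappa(u,v)^r}{(u-v)^N},\qquad R(u)=\int_{-1}^0K(u,v)\,dv\quad(u\notin[-1,0]).
$$

We compute the residue of $F=g_jR$ at $0$ in two ways.

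*Step 1: $R$ is rational.* The denominator of $K$ is $(u-v)^{6r+N}$, and its numerator has degree at most $5r+N-2$ in $v$. Expanding the numerator in powers of $u-v$ gives a finite sum $K=\sum_{\nu\ge2}h_\nu(u)(u-v)^{-\nu}$ with polynomials $h_\nu$. Therefore

$$
H(u,v)=\sum_{\nu\ge2}\frac{h_\nu(u)}{(\nu-1)(u-v)^{\nu-1}}
$$

is an antiderivative of $K$ in $v$ that vanishes at $v=\infty$. So $R(u)=H(u,0)-H(u,-1)$ is rational, with no finite poles other than $0$ and $-1$.

*Step 2: the pole at $0$.* The term $H(u,-1)$ is regular at $u=0$. For $u>0$, substituting $v=-us$ and using condition 2 gives

$$
H(u,0)=\int_{-\infty}^0K\,dv
=u^{-4r-e-1}\int_0^\infty\frac{s^r(1-u^4)^r(1-u^4s^4)^r\big(p(s)+u^4p_1(s)+\cdots\big)}{(1+s)^{6r+N}}\,ds.
$$

The last integral is a polynomial in $u^4$ with constant term $\alpha_r$. Thus

$$
H(u,0)=\sum_{i\le r}c_{r,i}\,u^{-4i-e-1},\qquad c_{r,r}=\alpha_r.
$$

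Since $g_j$ is regular at $0$, the residue $\operatorname{Res}_0F\,du$ is the left side of (5).

*Step 3: symmetry.* Put $\Omega(u,v)=g_j(u)K(u,v)$. Condition 1, the rules (4) and the invariance of $\kappa$ give

$$
\Omega(\sigma u,\sigma v)\,\sigma'(u)\sigma'(v)=-\Omega(u,v).
$$

Since $\sigma$ reverses $[-1,0]$,

$$
F(\sigma u)\,\sigma'(u)=\int_0^{-1}\Omega(\sigma u,\sigma v)\,\sigma'(u)\sigma'(v)\,dv=F(u).
$$

So the rational differential $F\,du$ is invariant under $\sigma$. Its residues at $0$ and $-1$ are therefore equal, and so are its residues at $1$ and $\infty$. It has no other poles, so the residue theorem gives

$$
\operatorname{Res}_0F\,du=-\operatorname{Res}_\infty F\,du.
$$

*Step 4: the residue at $\infty$.* As $u\to\infty$ we have $\kappa(u,-s)=(-u)^{-1}\big(f(s)+O(1/u)\big)$, uniformly for $0\le s\le1$. With condition 3 this gives

$$
F(u)=\int_0^1\Omega(u,-s)\,ds=\frac{(-u)^{j-r}}{u}\big(\beta_r+O(1/u)\big).
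$$

Hence $-\operatorname{Res}_\infty F\,du$ is $0$ for $j<r$ and $\beta_r$ for $j=r$. This proves (5).

If $e\le3$, the sum in (5) runs over $0\le i\le r$. Then (5) says that left multiplication by a lower triangular matrix with diagonal $(\alpha_r)$ turns our matrix into an upper triangular matrix with diagonal $(\beta_r)$. This proves (6). ∎

## 4. Proof of Theorem 1

We use two forms of Euler's beta integral:

$$
\int_0^\infty\frac{s^b\,ds}{(1+s)^M}=\frac{b!\,(M-b-2)!}{(M-1)!}\qquad(0\le b\le M-2),
$$

$$
J_r(b):=\int_0^1s^{r+b}(1-s^4)^r\,ds=\frac{r!\;\Gamma(\frac{r+b+1}4)}{(5r+b+1)\,\Gamma(\frac{5r+b+1}4)}.
$$

In both cases we take $N=5$. Condition 1 then says that the substitution (4) multiplies $g_jk$ by $\mu^3$. Recall that $\phi$ is invariant, and note that $\phi\sim-u$ as $u\to\infty$.

**Proof of (1).** By Lemma 3, we need the determinant (6) with $e=3$ and $g_j=\phi^j/t$. Take

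$$
k=\tfrac12\big(X^3X_u+Y^3Y_u+Z^3Z_u\big)=1+u^4+6u^3v+6u^2v^2+uv^3+u^5v^3.
$$

We check the three conditions.

1. By (4), $k$ is multiplied by $\mu^3\mu_u$, and $g_j$ by $\mu_u^{-1}$.
2. The monomials of $k$ have total degrees $0$, $4$ and $8$, and $p(s)=1$.
3. We have $g_j\sim-u^{-1}(-u)^j$ and $k(u,-s)=-u^5s^3+O(u^4)$, so $q(s)=s^3$.

Thus $\alpha_r=r!\,(5r+3)!/(6r+4)!$ and $\beta_r=J_r(3)$, so

$$
\frac{\beta_r}{\alpha_r}=\frac{(6r+4)!\;\Gamma(\frac{r+4}4)}{(5r+4)!\;\Gamma(\frac{5r+4}4)}.
$$

This is the factor with $i=r+1$ in (1). ∎

**Proof of (2).** By Lemma 3, we need (6) with $e=2$ and $g_j=\phi^{j+1}$. Take

$$
k=-XYZ=(u+v)(1-u^2v^2).
$$

Again we check the three conditions.

1. By (4), $k$ is multiplied by $\mu^3$, and $g_j$ is invariant.
2. We have $k(u,-us)=u(1-s)(1-u^4s^2)$, so $p(s)=1-s$.
3. We have $g_j\sim-u(-u)^j$ and $k(u,-s)=-u^3s^2+O(u^2)$, so $q(s)=s^2$.

Thus $\beta_r=J_r(2)$ and

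$$
\alpha_r=\frac{r!\,(5r+3)!-(r+1)!\,(5r+2)!}{(6r+4)!}=\frac{(4r+2)\,r!\,(5r+2)!}{(6r+4)!}.
$$

Therefore

$$
\frac{\beta_r}{\alpha_r}=\frac1{4r+2}\cdot\frac{(6r+4)!\;\Gamma(\frac{r+3}4)}{(5r+3)!\;\Gamma(\frac{5r+3}4)}.
$$

Put $i=r+1$ and use $\prod_{r=0}^{n-1}(4r+2)=(2n)!/n!$ to obtain (2). ∎

**Example.** For $n=3$ the two coefficient matrices are

$$
\begin{pmatrix}1&5&5\\1&13&61\\1&21&181\end{pmatrix},\qquad
\begin{pmatrix}2&1&0\\2&16&38\\2&32&198\end{pmatrix}.
$$

Their leading principal minors are $1,8,512$ and $2,30,3584$, in agreement with (1) and (2). For the first matrix, Step 2 gives $c_{1,1}=-c_{1,0}=\frac1{90}$, and indeed $\frac{13-5}{90}=\frac15-\frac19=\beta_1$.

**Where the polynomials come from.** The columns have the symmetry $\sigma$. The rows select every fourth coefficient, which corresponds to the rotation $u\mapsto\sqrt{-1}\,u$. These two maps generate the rotation group of the octahedron with vertices $0,\infty,\pm1,\pm\sqrt{-1}$. Its classical vertex and face forms [K] are $f(u)$ and $1+14u^4+u^8$. Up to constants, the two polynomials $k$ above are polarizations of the face form and of the vertex form, respectively.

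## 5. Proof of Theorem 2

### Definitions

Let $\lambda_1\ge\dots\ge\lambda_n\ge0$ be integers, and put $x_i=\lambda_{n-i}+i$ for $0\le i<n$. These are the positions of the bullets in the boundary encoding used in [CCY]. For the partition in Theorem 2, $x_i=mi+a$.

Write $\langle x,d\rangle$ for the unit cell with upper left corner $(x,x-d)$. *Diagonal $d$* consists of the cells $\langle x,d\rangle$ with $0\le x<\lambda_1+\lceil d/2\rceil$. Cells are white for even $d$ and gray for odd $d$. Start with the union of diagonals $0,\dots,2n-1$.

- The *region of type 1* is obtained by removing the $n$ cells $\langle x_i,2n-1\rangle$.
- The *region of type 2* is obtained by adding the $n$ cells $\langle x_i,2n\rangle$.

A domino has weight $w_1$, $w_2$, $w_3$ or $1$ according as its white cell is above, below, to the right of, or to the left of its gray cell.

A *path family* consists of $n$ vertex-disjoint lattice paths with steps $(1,0)$, $(0,1)$, $(1,1)$, of weights $w_1,w_2,w_3$. The $j$th path starts at $(-j,j)$.

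- In *type 1* it ends at $(\lambda_j-j,n)$.
- In *type 2* it ends at $(\lambda_j-j,n+1)$, and its last step is not $(1,0)$.

The weight of a tiling or path family is the product of the weights of its dominoes or steps.

### Tilings and paths

We write the bijection of [CHK, Section 3] in coordinates. Let $\mathcal S$ and $\mathcal E$ be the sets of starting and ending points, and put

$$
V=\{(x,y):1\le y\le n,\ -y\le x<\lambda_1\}\cup\mathcal E.
$$

To a lattice point $P=(x,y)$ attach the cells

$$
G(P)=\langle x+y,\,2y-1\rangle,\qquad W(P)=\langle x+y-1,\,2y-2\rangle.
$$

In either type, the gray cells of the region are the $G(P)$ with $P\in V\setminus\mathcal E$, and the white cells are the $W(P)$ with $P\in V\setminus\mathcal S$. The cells above, below, to the right of and to the left of $G(P)$ are $W(P+\delta)$ for

$$
\delta=(1,0),\ (0,1),\ (1,1),\ (0,0),
$$

respectively. A tiling is therefore the same as a bijection $\pi:V\setminus\mathcal E\to V\setminus\mathcal S$ in which every $\pi(P)-P$ is one of these four vectors.

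Draw the step $P\to\pi(P)$ whenever $\pi(P)\ne P$. These steps cannot form a cycle, so they form disjoint paths from $\mathcal S$ to $\mathcal E$. A point of $\mathcal S\cap\mathcal E$ counts as a path of length zero. In type 2 no step starts at height $n+1$, so no path ends with $(1,0)$.

The paths lie in the wedge bounded by the line $x+y=0$, which contains $\mathcal S$, and the horizontal line containing $\mathcal E$. Disjoint paths cannot cross, so the $j$th starting point is joined to the $j$th ending point.

Conversely, every path family lies in $V$. It determines $\pi$ by following the steps and fixing all unused points. This is a bijection between tilings and path families, and it preserves weights.

### Paths and determinants

The Lindström–Gessel–Viennot lemma [L, GV] concerns an acyclic weighted digraph with $n$ sources and $n$ sinks. It states that if disjoint paths can only join the $j$th source to the $j$th sink, then the total weight of the disjoint families is the determinant of the matrix of single-path weights. We have just checked this hypothesis. In type 2 the graph has no horizontal edges at height $n+1$.

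Use the weights $(1,l-1,1)$, and let the exponent of $u$ record the increase of $x+y$ along a path. A run of horizontal steps followed by one rising step has generating function

$$
\frac{(l-1)u+u^2}{1-u}=\phi.
$$

Consider a path from the starting point at height $n-j$, where $0\le j<n$. At this point $x+y=0$.

- In type 1, the path consists of $j$ such blocks and a final horizontal run. The ending points have $x+y=x_i$. So the single-path weights are $[u^{x_i}]\,\phi^j/t$.
- In type 2, the path consists of $j+1$ such blocks. The ending points have $x+y=x_i+1$. So the single-path weights are $[u^{x_i+1}]\,\phi^{j+1}$.

Since $x_i=mi+a$, Lemma 3 completes the proof. ∎

## 6. Further applications

### Di Francesco's formula

Replace $f$ by $u(1-u^2)=-\frac12X_uY_u$ and $\kappa$ by $-f(u)f(v)/(u-v)^4$. The proof of Proposition 4 goes through with $4$ replaced by $2$ and $6$ by $4$, and (6) now requires $e\le1$.

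Take $N=3$, $e=1$, $g_j=\phi^j/t$ and $k=ZZ_u=(1+uv)(1+u^2)$. The three conditions hold with $p=1$ and $q=s$. Hence

$$
\alpha_r=\frac{r!\,(3r+1)!}{(4r+2)!},\qquad \beta_r=\frac{2^r\,r!}{(r+2)(r+4)\cdots(3r+2)}.
$$

Comparing quotients of consecutive terms gives the formula conjectured in [DF]:

$$
\tfrac12B^{(2,2)}_{1,0,1,1}(n)=\prod_{r=0}^{n-1}\frac{\beta_r}{\alpha_r}=2^{n(n-1)/2}\prod_{i=0}^{n-1}\frac{(4i+2)!}{(n+2i+1)!}.
$$

### Three more evaluations

The following formulas are not treated in [CCY]. We claim only the proofs, since we recall the statements from the list in [KKS, Conjecture 23] (we have not compared them with the printed text). Write $(x)_\nu=x(x+1)\cdots(x+\nu-1)$.

**Theorem 5.** *For all $n\ge1$,*

$$
B^{(4,2)}_{1,1,0,-2}(n)=-4\prod_{i=1}^n\frac{(3i-2)\,\Gamma(6i-5)\,\Gamma(\frac i4)}{8\,\Gamma(5i-4)\,\Gamma(\frac{5i}4)},\tag{7}
$$

$$
B^{(4,2)}_{0,2,3,-1}(n)=\prod_{i=1}^n\frac{(4i-3)_3}{(i)_3}\cdot\frac{\Gamma(6i)\,\Gamma(\frac{i+3}4)}{2(3i-1)\,\Gamma(5i-1)\,\Gamma(\frac{5i+3}4)},\tag{8}
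$$

$$
B^{(4,2)}_{1,3,6,0}(n)=\prod_{i=1}^n\frac{(4i-2)_5}{(i)_5}\cdot\frac{(2i+1)\,\Gamma(6i+2)\,\Gamma(\frac{i+2}4)}{2\,\Gamma(5i+2)\,\Gamma(\frac{5i+6}4)}.\tag{9}
$$

*Proof.* Put $U_j=(2/t)^j-t^j$, which changes sign under $\sigma$. For the three formulas use, respectively,

$$
\begin{aligned}
k&=\tfrac12(X^3X_v+Y^3Y_v+Z^3Z_v)=1+v^4+6uv^3+6u^2v^2+u^3v+u^3v^5,\\
k&=-\tfrac12(X_vYZ+XY_vZ+XYZ_v)=u+2v-uv^4-2u^2v^3,\\
k&=\tfrac12(X^2X_v^2+Y^2Y_v^2+Z^2Z_v^2)=1+3v^4+8uv^3+3u^2v^2+u^2v^6.
\end{aligned}
$$

The substitution (4) multiplies these by $\mu^3\mu_v$, $\mu^2\mu_v$ and $\mu^2\mu_v^2$. The conditions of Proposition 4 hold with the data below. The last column uses $J_r(b+4)=\frac{r+b+1}{5r+b+5}J_r(b)$.

| | $N$ | $e$ | $g_j$ | $p$ | $q$ | $\alpha_r$ | $\beta_r$ |
|---|---|---|---|---|---|---|---|
| (7) | 7 | 5 | $tT_{j+2}$, $j\ge-1$ | $1$ | $s+s^5$ | $\frac{r!(5r+5)!}{(6r+6)!}$ | $\frac{6r+8}{5r+6}J_r(1)$ |
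| (8) | 6 | 3 | $tU_{j+2}$, $j\ge0$ | $1-2s$ | $2s^3$ | $\frac{(3r+2)\,r!(5r+3)!}{(6r+5)!}$ | $2J_r(3)$ |
| (9) | 8 | 6 | $t^2U_{j+3}$, $j\ge-2$ | $1$ | $3s^2+s^6$ | $\frac{r!(5r+6)!}{(6r+7)!}$ | $\frac{16r+24}{5r+7}J_r(2)$ |

For (7), formula (3) shows that the matrix is $\big([u^{4i+5}]g_j\big)_{-1\le i,j\le n-2}$. Its upper left entry is $[u](t^2+2)=-2$. Keep the first row and apply the row operations (5) to the others. The determinant is then $-2\prod_{r=0}^{n-2}\beta_r/\alpha_r$. With $i=r+2$ this is (7), whose factor for $i=1$ equals $\frac12$.

For (8) and (9), let $(b,\nu)=(2,3)$ and $(3,5)$, respectively. For $j\ge0$,

$$
\frac{d^\nu g_j}{du^\nu}=(j+1)_\nu\big(2^{j+b}t^{-j-1-\nu}+t^j\big).
$$

By (3), the entries of the two matrices are therefore

$$
\frac{(4i+1)_3}{(j+1)_3}\,[u^{4i+3}]g_j\qquad\text{and}\qquad\frac{(4i+2)_5}{(j+1)_5}\,[u^{4i+6}]g_j.
$$

So (8) follows from (6).

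For (9), the sum in (5) has an extra term with $i=-1$. Applying (5) to the cubic polynomial $g_{-2}=2t-t^3$ gives $-3c_{r,-1}=0$. The extra term thus vanishes, so (6) still holds, and (9) follows. ∎

## References

[BC] S. H. Byun and M. Ciucu, *A short combinatorial proof of Di Francesco's conjecture on Aztec triangles*, arXiv:2508.04545.

[CCY] Q. Chen, S. Chern and A. Yoshida, *Domino tilings, nonintersecting lattice paths and subclasses of Koutschan–Krattenthaler–Schlosser determinants*, arXiv:2507.15665.

[CHK] S. Corteel, F. Huang and C. Krattenthaler, *Domino tilings of generalized Aztec triangles*, arXiv:2305.01774.

[DF] P. Di Francesco, *Twenty vertex model and domino tilings of the Aztec triangle*, Electron. J. Combin. 28(4) (2021), Paper 4.38.

[GV] I. Gessel and G. Viennot, *Binomial determinants, paths, and hook length formulae*, Adv. Math. 58 (1985), 300–321.

[K] F. Klein, *Vorlesungen über das Ikosaeder und die Auflösung der Gleichungen vom fünften Grade*, Teubner, Leipzig, 1884.

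[KKS] C. Koutschan, C. Krattenthaler and M. J. Schlosser, *Determinant evaluations inspired by Di Francesco's determinant for twenty-vertex configurations*, J. Symbolic Comput. 127 (2025), Paper 102352; arXiv:2401.08481.

[L] B. Lindström, *On the vector representations of induced matroids*, Bull. London Math. Soc. 5 (1973), 85–90.

[Z] D. Zeilberger, *The holonomic Ansatz II. Automatic discovery(!) and proof(!!) of holonomic determinant evaluations*, Ann. Comb. 11 (2007), 241–247.
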